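\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\Lam{\Lambda}
\def\Sym{\mathfrak{S}}
\newcommand\RR{\mathscr{R}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\DeclareMathOperator\Tor{Tor}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{examp}[equation]{Example}

\title[Graded dimensions via a rank count]
{Graded dimensions of the cyclotomic quiver Hecke algebras via a rank count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C08, 16G99, 17B37}
\keywords{Cyclotomic quiver Hecke algebras, graded dimensions}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Hu and Shi for the graded dimension of
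$e(\nu)\RR^\Lam(\beta)e(\nu')$, where $\RR^\Lam(\beta)$ is a cyclotomic quiver
Hecke algebra of arbitrary symmetrizable type over an arbitrary field. The proof
uses neither quantum groups nor the cyclotomic categorification theorem. The only
result we quote is the basis theorem for the non-cyclotomic algebra $\RR(\beta)$.
The main point is that the injectivity in Kang--Kashiwara's exact sequence is
automatic: the map in question is a square matrix over a polynomial ring in one
variable, and its cokernel is finite dimensional.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The quiver Hecke algebras $\RR(\beta)$ of Khovanov--Lauda \cite{KL1,KL2} and
Rouquier \cite{Rou} categorify one half of the quantum group attached to a
symmetrizable Cartan matrix. A dominant integral weight $\Lam$ determines graded
quotients $\RR^\Lam(\beta)$ of these algebras. Khovanov and Lauda predicted that
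the quotients categorify the irreducible highest weight module $V(\Lam)$. This was
established by Kang and Kashiwara \cite{KK} and, by a different method, by Webster
\cite{W}. Naisse and Vaz \cite{NV} later recast the argument of \cite{KK} in terms
of dg-algebras.

The graded dimension of $\RR(\beta)$ can be read off from its standard basis. The
size of the quotient $\RR^\Lam(\beta)$ is much less apparent. Formulae in terms of
tableaux were found by Brundan and Kleshchev \cite{BK} in type $A$, by Ariki, Park
and Speyer \cite{APS} in type $C$, and by Oh and Park \cite{OP} for $\Lam=\Lam_0$
in types $A_{2\ell}^{(2)}$ and $D_{\ell+1}^{(2)}$. Hu and Shi then obtained the
following theorem, which covers all types and all weights. The notation is recalled
in Section 2.

\begin{thm}[{\cite[Theorem 1.1]{HS}}]\label{main}
Let $\Lam\in P^+$, $\beta\in Q_n^+$ and $\nu,\nu'\in I^\beta$. Then
$$
\dim_q e(\nu)\RR^\Lam(\beta)e(\nu')=\sum_{w\in\Sym(\nu,\nu')}\prod_{t=1}^{n}
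\Bigl([N^\Lam(w,\nu,t)]_{\nu_t}\,q_{\nu_t}^{N^\Lam(1,\nu,t)-1}\Bigr),
$$
where $\Sym(\nu,\nu'):=\{w\in\Sym_n\mid w\nu=\nu'\}$ and
$$
N^\Lam(w,\nu,t):=\Bigl\langle\Lam-\sum_{j<t,\ w(j)<w(t)}\alpha_{\nu_j},\
h_{\nu_t}\Bigr\rangle .
$$
\end{thm}

The proof in \cite{HS} is a calculation in $V(\Lam)$, and it stands at the end of a
long chain of results. It starts from \cite[Proposition 3.3]{OP}, which expresses
the graded dimension as a matrix coefficient of $V(\Lam)$. That proposition comes
from the categorification theorem \cite[Theorem 6.2]{KK}, which needs the
commutation relations between induction and restriction in \cite[Section 5]{KK}.
These relations rest in turn on a short exact sequence \cite[Theorem 4.7]{KK}, which
in our notation reads
\begin{equation}\label{ses}
0\longrightarrow M_1\overset{\Phi}{\longrightarrow}M_0\longrightarrow
\RR^\Lam(\beta)\longrightarrow 0 .
\end{equation}
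Here $M_1$ and $M_0$ are induced from the cyclotomic algebras on $n-1$ strands by
adding one strand on the left and on the right, respectively. The hard part of
\eqref{ses} is the injectivity of $\Phi$. Kang and Kashiwara prove it by building a
map in the opposite direction out of intertwiners, and then computing the composite
of the two maps modulo the cyclotomic relation.

The purpose of this paper is to prove Theorem \ref{main}, in full generality,
directly from the defining relations and the basis theorem for $\RR(\beta)$. Two
observations make this possible.
\begin{enumerate}
\item Let $z$ be the dot on the added strand. Then $M_1$ and $M_0$ are free
$K[z]$-modules of the \emph{same finite rank}, and $\Phi$ is $K[z]$-linear. Its
cokernel $\RR^\Lam(\beta)$ is finite dimensional, because the dots are nilpotent in
it. Hence $\Phi$ is injective. No intertwiners and no reverse map are needed.
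\item Taking graded dimensions in \eqref{ses} already gives a recursion whose
solution is Theorem \ref{main}. So the commutation relations, the Grothendieck
groups and the module $V(\Lam)$ are not needed either.
\end{enumerate}

The remaining ingredients are not new, although we prove them in full. The modules
$M_0,M_1$, the map $\Phi$ and the description of its cokernel are due to Kang and
Kashiwara \cite[Section 4]{KK}. The nilpotency of the dots is well known, see
\cite{LV} and \cite[Section 4.1]{KK}. The recursion, and the induction which solves
it, appear in \cite[Section 3.1]{HS}, where the recursion is derived in $V(\Lam)$.
Deducing injectivity from invertibility over $K(z)$ is also a familiar step in the
theory of affinizations, see for example \cite{KKOP}. What is new, as far as we know,
is that the invertibility of $\Phi$ over $K(z)$ follows from the nilpotency of the
dots alone, together with the resulting direct proof of Theorem \ref{main}.

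Section 2 contains the definitions, the statement of the basis theorem and a proof
that $\RR^\Lam(\beta)$ is finite dimensional. We establish \eqref{ses} in
Subsection 3.1 and Theorem \ref{main} in Subsection 3.2. In Subsection 3.3, which is
not needed for Theorem \ref{main}, the same rank count gives a short proof of
Kang--Kashiwara's projectivity theorem.

\section{Preliminary}

In this section we fix the notation, which agrees with that of \cite{HS}, and record
two standard facts.

Let $A=(a_{ij})_{i,j\in I}$ be a symmetrizable generalized Cartan matrix, with simple
roots $\alpha_i$ and simple coroots $h_i$, so that $\pair{\alpha_j}{h_i}=a_{ij}$.
Choose positive integers $d_i$ for which $(\alpha_i|\alpha_j):=d_ia_{ij}$ is
symmetric. Write $P^+$ for the set of dominant integral weights,
$Q^+:=\bigoplus_{i\in I}\N\alpha_i$, and $Q_n^+$ for the set of elements of $Q^+$ of
height $n$. For $i\in I$ and $m\in\Z$, put
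$$
q_i:=q^{d_i},\qquad [m]_i:=\frac{q_i^m-q_i^{-m}}{q_i-q_i^{-1}} .
$$
For $\beta\in Q_n^+$, let $I^\beta$ be the finite set of all $\nu\in I^n$ with
$\alpha_{\nu_1}+\cdots+\alpha_{\nu_n}=\beta$. The symmetric group $\Sym_n$, generated
by $s_r=(r,r+1)$, acts on $I^\beta$ by $(w\nu)_{w(j)}=\nu_j$.

Let $K$ be any field. Fix polynomials $Q_{i,j}(u,v)=Q_{j,i}(v,u)\in K[u,v]$ with
$Q_{i,i}=0$. For $i\neq j$ we require that $Q_{i,j}$ be homogeneous of degree
$-2(\alpha_i|\alpha_j)$, where $\deg u=2d_i$ and $\deg v=2d_j$, and that its
coefficient of $u^{-a_{ij}}$ be nonzero. It follows that
\begin{equation}\label{Q0}
Q_{i,j}(0,v)\in K^\times v^{-a_{ji}}\qquad(i\neq j).
\end{equation}

\begin{dfn}
Let $\beta\in Q_n^+$. The quiver Hecke algebra $\RR(\beta)$ is the unital $K$-algebra
generated by $x_1,\dots,x_n$, $\psi_1,\dots,\psi_{n-1}$ and $e(\nu)$,
$\nu\in I^\beta$, subject to the following relations. The $e(\nu)$ are orthogonal
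idempotents with sum $1$, the $x_r$ commute with each other and with the $e(\nu)$,
and
\begin{gather*}
\psi_re(\nu)=e(s_r\nu)\psi_r,\qquad
\psi_r^2e(\nu)=Q_{\nu_r,\nu_{r+1}}(x_r,x_{r+1})e(\nu),\\
\psi_rx_s=x_s\psi_r\quad(s\neq r,r+1),\qquad
\psi_r\psi_s=\psi_s\psi_r\quad(|r-s|>1),\\
\psi_rx_{r+1}-x_r\psi_r=x_{r+1}\psi_r-\psi_rx_r=\varepsilon_r,\\
\psi_{r+1}\psi_r\psi_{r+1}-\psi_r\psi_{r+1}\psi_r=\overline{Q}_r,
\end{gather*}
where $\varepsilon_r:=\sum_{\nu:\,\nu_r=\nu_{r+1}}e(\nu)$ and
$$
\overline{Q}_r:=\sum_{\nu:\,\nu_r=\nu_{r+2}}
\frac{Q_{\nu_r,\nu_{r+1}}(x_r,x_{r+1})-Q_{\nu_r,\nu_{r+1}}(x_{r+2},x_{r+1})}
{x_r-x_{r+2}}\,e(\nu).
$$
For $\Lam\in P^+$, the cyclotomic quiver Hecke algebra is
$$
\RR^\Lam(\beta):=\RR(\beta)/\RR(\beta)a_\beta\RR(\beta),\qquad
a_\beta:=\sum_{\nu\in I^\beta}x_1^{\pair{\Lam}{h_{\nu_1}}}e(\nu).
$$
By convention $\RR(0)=\RR^\Lam(0)=K$.
\end{dfn}

Both algebras are graded by
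$$
\deg e(\nu)=0,\qquad \deg x_re(\nu)=2d_{\nu_r},\qquad
\deg\psi_re(\nu)=-(\alpha_{\nu_r}|\alpha_{\nu_{r+1}}),
$$
and both have a degree-preserving anti-involution $\ast$ which fixes the generators.
If a graded vector space $V$ is bounded below and has finite dimensional components,
we write $\dim_qV:=\sum_k(\dim V_k)q^k\in\Z((q))$. A product of subspaces of an
algebra means the linear span of the products of their elements, and an empty product
of elements is $1$.

The next theorem is the only result that we use without proof. It does not involve
$\Lam$.

\begin{thm}[{\cite[Theorem 2.5]{KL1}, \cite{KL2}, \cite[Theorem 3.7]{Rou}}]
\label{basis}
For each $w\in\Sym_n$ choose any reduced expression $w=s_{r_1}\cdots s_{r_p}$, and
put $\psi_w:=\psi_{r_1}\cdots\psi_{r_p}$. Then the elements
$\psi_wx_1^{t_1}\cdots x_n^{t_n}e(\nu)$, with $w\in\Sym_n$, $t_1,\dots,t_n\geq0$ and
$\nu\in I^\beta$, form a $K$-basis of $\RR(\beta)$.
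\end{thm}

\begin{lem}[{cf.\ \cite[Section 4.1]{KK}}]\label{finite}
The algebra $\RR^\Lam(\beta)$ is finite dimensional.
\end{lem}

\begin{proof}
By Theorem \ref{basis}, it is enough to show that each $x_k$ is nilpotent in
$\RR^\Lam(\beta)$. For $k=1$ this is the cyclotomic relation. Suppose that $x_k^N=0$,
where $k<n$ and $N\geq 1$. Let $\nu\in I^\beta$, and abbreviate
$$
x:=x_k,\qquad y:=x_{k+1},\qquad \psi:=\psi_k,\qquad e:=e(\nu).
$$
We have to show that $ye$ is nilpotent.

If $\nu_k\neq\nu_{k+1}$, then
$0=\psi x^N\psi e=y^NQ_{\nu_k,\nu_{k+1}}(x,y)e$. By \eqref{Q0}, some power of $ye$
lies in $xK[x,y]e$, and all elements of this space are nilpotent.

If $\nu_k=\nu_{k+1}$, then $e$ commutes with $\psi$, and we have $\psi^2e=0$ and
$(y\psi-\psi x)e=e$. Put $g:=\sum_{r+s=N-1}y^rx^se$. Telescoping gives
$g=(y^N\psi-\psi x^N)e=y^N\psi e$, so $g\psi=0$. Therefore
$g=g(y\psi-\psi x)=yg\psi-g\psi x=0$, and $y^Ne=x^Ne+(y-x)g=0$.
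\end{proof}

\section{Graded dimensions via a rank count}

In this section we construct the exact sequence \eqref{ses} and deduce Theorem
\ref{main} from it. We fix $\Lam\in P^+$ and, except at the start of the induction in
Subsection 3.2, an element $\beta\in Q_n^+$ with $n\geq2$. We write
$R:=\RR(\beta)$ and $a:=a_\beta$.

\subsection{A two-term resolution of $\RR^\Lam(\beta)$}

Let $z$ be a central indeterminate, and define
$$
B:=\bigoplus_i\RR(\beta-\alpha_i)[z],\qquad
B^\Lam:=\bigoplus_i\RR^\Lam(\beta-\alpha_i)[z]=B/\mathcal{J}.
$$
Here $i$ runs over the finitely many indices with $\beta-\alpha_i\in Q^+$, the
variable $z$ has degree $2d_i$ in the $i$th summand, and $\mathcal{J}$ is the
two-sided ideal generated by $\sum_ia_{\beta-\alpha_i}$. In $B$, the symbols $x_k$,
$\psi_k$ and $z$ stand for the sums over $i$ of the corresponding elements.

Adding a strand on the right or on the left defines graded algebra homomorphisms
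$\iota_0,\iota_1:B\to R$. For $\mu\in I^{\beta-\alpha_i}$ they are given by
\begin{align*}
\iota_0:\quad&e(\mu)\mapsto e(\mu,i),&&x_k\mapsto x_k,&&\psi_k\mapsto\psi_k,
&&z\mapsto x_n,\\
\iota_1:\quad&e(\mu)\mapsto e(i,\mu),&&x_k\mapsto x_{k+1},
&&\psi_k\mapsto\psi_{k+1},&&z\mapsto x_1.
\end{align*}
Denote their images by $B_0$ and $B_1$. The permutations $s_k\cdots s_{n-1}$,
$1\leq k\leq n$, are the shortest left coset representatives of
$\Sym_{n-1}\times\Sym_1$ in $\Sym_n$, and the permutations $s_{k-1}\cdots s_1$ are
those of $\Sym_1\times\Sym_{n-1}$. So Theorem \ref{basis} shows that $\iota_0$ and
$\iota_1$ are injective, and that $R$ is free of rank $n$ as a right module over
$B_0$ and over $B_1$, with the bases displayed here:
\begin{equation}\label{free}
R=\bigoplus_{k=1}^n\psi_k\cdots\psi_{n-1}B_0
=\bigoplus_{k=1}^n\psi_{k-1}\cdots\psi_1B_1 .
\end{equation}

\begin{dfn}
For $j\in\{0,1\}$, let $L_j:=R\,\iota_j(\mathcal{J})$ and $M_j:=R/L_j$. We regard
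$M_j$ as a graded $(R,B^\Lam)$-bimodule, with the right action given by $\iota_j$. We
also set
$$
c:=\psi_1\psi_2\cdots\psi_{n-1},\qquad \pi:=ac .
$$
\end{dfn}

By \eqref{free}, \emph{both $M_0$ and $M_1$ are free right $B^\Lam$-modules of rank
$n$}. Their bases are the classes of the elements $\psi_k\cdots\psi_{n-1}$ and
$\psi_{k-1}\cdots\psi_1$, respectively.

Since $n\geq2$, the map $\iota_0$ sends the generator of $\mathcal{J}$ to $a$. Hence
$L_0=RaB_0$. The element $a$ involves only the first strand, so it commutes with
$B_1$. Consequently
\begin{equation}\label{absorb}
aB_1B_0=B_1aB_0\subseteq L_0 .
\end{equation}

\begin{lem}\label{slide}
\begin{enumerate}
\item For every $b\in B$ we have $\iota_1(b)\pi-\pi\iota_0(b)\in L_0$.
\item $RaR=R\pi+L_0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The space $L_0$ is stable under left multiplication by $R$ and right
multiplication by $B_0$. So the elements $b$ with the stated property form a
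subalgebra of $B$, and we may assume that $b$ is a generator. We have
$\iota_1(b)\pi-\pi\iota_0(b)=a\bigl(\iota_1(b)c-c\,\iota_0(b)\bigr)$. By
\eqref{absorb}, it suffices to show that $\iota_1(b)c-c\,\iota_0(b)\in B_1B_0$. For
$b=e(\mu)$, $x_k$, $z$ and $\psi_k$, the defining relations give in turn
\begin{align*}
e(i,\mu)c-c\,e(\mu,i)&=0,\\
x_{k+1}c-c\,x_k&=\psi_1\cdots\psi_{k-1}\,\varepsilon_k\,\psi_{k+1}\cdots\psi_{n-1}
&&(1\leq k\leq n-1),\\
x_1c-c\,x_n&=-\sum_{k=1}^{n-1}\psi_1\cdots\psi_{k-1}\,\varepsilon_k\,
\psi_{k+1}\cdots\psi_{n-1},\\
\psi_{k+1}c-c\,\psi_k&=\psi_1\cdots\psi_{k-1}\,\overline{Q}_k\,
\psi_{k+2}\cdots\psi_{n-1}&&(1\leq k\leq n-2).
\end{align*}
Expand $\varepsilon_k$ and $\overline{Q}_k$ into monomials, and move the idempotents
to the right. Each right-hand side becomes a linear combination of elements
$$
(\psi_1\cdots\psi_{k-1}f)\,(f'\psi_p\cdots\psi_{n-1})\,e(\nu),\qquad
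1\leq k<p\leq n,
$$
with $f\in K[x_1,\dots,x_k]$ and $f'\in K[x_{k+1},\dots,x_n]$. The first bracket lies
in $B_0$ and involves only the strands $1,\dots,k$. The second lies in $B_1$ and
involves only the strands $k+1,\dots,n$. Thus the two brackets commute. As
$e(\nu)\in B_0$, the element lies in $B_1B_0$.

(2) Clearly $R\pi+L_0\subseteq RaR$. By \eqref{free},
$RaR=\sum_{k=1}^nRa\psi_k\cdots\psi_{n-1}B_0$. For $k\geq2$ we have
$\psi_k\cdots\psi_{n-1}\in B_1$, so the $k$th summand lies in $L_0$ by
\eqref{absorb}. The first summand is $R\pi B_0$, which lies in $R\pi+L_0$ by (1).
\end{proof}

We now obtain the exact sequence of \cite[Theorem 4.7]{KK}. The second paragraph of
the proof is the rank count.

\begin{prop}\label{exact}
The rule $\Phi(r+L_1):=r\pi+L_0$ defines an injective homomorphism
$\Phi:M_1\to M_0$ of $(R,B^\Lam)$-bimodules, whose cokernel is $\RR^\Lam(\beta)$.
\end{prop}

\begin{proof}
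By Lemma \ref{slide}(1), $L_1\pi\subseteq R\pi\,\iota_0(\mathcal{J})+L_0=L_0$. Hence
$\Phi$ is well defined. It is visibly left $R$-linear, and it is right
$B^\Lam$-linear by Lemma \ref{slide}(1) again. Its cokernel is $R/(R\pi+L_0)$, which
equals $\RR^\Lam(\beta)$ by Lemma \ref{slide}(2).

Both $M_1$ and $M_0$ are free $K[z]$-modules of rank
$n\sum_i\dim\RR^\Lam(\beta-\alpha_i)$, and this number is finite by Lemma
\ref{finite}. By the same lemma the cokernel of $\Phi$ is finite dimensional, so it
is a torsion $K[z]$-module. Therefore $\Phi\otimes_{K[z]}K(z)$ is a surjection
between $K(z)$-vector spaces of the same finite dimension, and so it is injective.
Since $M_1$ is torsion free, $\Phi$ is injective.
\end{proof}

\subsection{The graded dimension of $e(\nu)\RR^\Lam(\beta)e(\nu')$}

It remains to keep track of the degrees in Proposition \ref{exact}.

\medskip
\noindent
{\bf Proof of Theorem \ref{main}}:
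We argue by induction on $n$. For $n=0$ both sides equal $1$. For $n=1$ and
$\beta=\alpha_i$, the algebra is $K[x_1]/(x_1^\ell)$ with $\ell=\pair{\Lam}{h_i}$. Its
graded dimension is $[\ell]_i\,q_i^{\ell-1}$, as required.

Let $n\geq2$. Using $\ast$, we may compute $\dim_qe(\nu')\RR^\Lam(\beta)e(\nu)$
instead. Write $\nu=(\mu,i)$ with $i=\nu_n$, and let $\nu'[k]$ be the sequence
obtained from $\nu'$ by deleting its $k$th entry. Put
$$
\ell:=\pair{\Lam}{h_i},\qquad m:=\pair{\beta-\alpha_i}{h_i},\qquad
u_k:=\sum_{j<k}\pair{\alpha_{\nu'_j}}{h_i},
$$
and, whenever $\nu'_k=i$,
$$
D_k:=\dim_qe(\nu'[k])\RR^\Lam(\beta-\alpha_i)e(\mu).
$$

Multiply the sequence of Proposition \ref{exact} by $e(\nu')\in R$ on the left and by
$e(\mu)\in B^\Lam$ on the right. This gives an exact sequence
$$
0\longrightarrow e(\nu')M_1e(\mu)\overset{\Phi}{\longrightarrow}e(\nu')M_0e(\mu)
\longrightarrow e(\nu')\RR^\Lam(\beta)e(\nu)\longrightarrow0 .
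$$
Here $\Phi$ is homogeneous of degree $\deg\pi e(\nu)=d_i(2\ell-m)$, and the
surjection has degree $0$.

We compute the first two terms from the bases of $M_0$ and $M_1$ over $B^\Lam$. We
have
\begin{align*}
e(\nu')\,\psi_k\cdots\psi_{n-1}&=\psi_k\cdots\psi_{n-1}\,\iota_0\bigl(e(\nu'[k])\bigr),\\
e(\nu')\,\psi_{k-1}\cdots\psi_1&=\psi_{k-1}\cdots\psi_1\,\iota_1\bigl(e(\nu'[k])\bigr).
\end{align*}
So in each case the $k$th basis element contributes a shifted copy of
$e(\nu'[k])B^\Lam e(\mu)$. This space is zero unless $\nu'_k=i$. If $\nu'_k=i$, its
graded dimension is $D_k/(1-q_i^2)$, and the two displayed elements have degrees
$$
-\sum_{j>k}(\alpha_i|\alpha_{\nu'_j})=d_i(u_k-m)\qquad\text{and}\qquad
-\sum_{j<k}(\alpha_i|\alpha_{\nu'_j})=-d_iu_k ,
$$
respectively. The exact sequence therefore yields
\begin{equation}\label{rec}
\begin{aligned}
\dim_qe(\nu')\RR^\Lam(\beta)e(\nu)
&=\sum_{k:\,\nu'_k=i}\frac{q_i^{u_k-m}-q_i^{2\ell-m-u_k}}{1-q_i^2}\,D_k\\
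&=\sum_{k:\,\nu'_k=i}[\ell-u_k]_i\,q_i^{\ell-m-1}D_k .
\end{aligned}
\end{equation}

Every $w\in\Sym_n$ is uniquely of the form $s_k\cdots s_{n-1}w'$ with
$w'\in\Sym_{n-1}$, and then $k=w(n)$. It belongs to $\Sym(\nu,\nu')$ exactly when
$\nu'_k=i$ and $w'\in\Sym(\mu,\nu'[k])$. Let $w$ be such an element. The permutation
$s_k\cdots s_{n-1}$ is increasing on $\{1,\dots,n-1\}$, so for $t<n$ we have
$$
N^\Lam(w,\nu,t)=N^\Lam(w',\mu,t),\qquad N^\Lam(1,\nu,t)=N^\Lam(1,\mu,t).
$$
Moreover, $w$ maps $\{j<n\mid w(j)<w(n)\}$ bijectively onto $\{1,\dots,k-1\}$, and
$\nu_j=\nu'_{w(j)}$. Hence
$$
N^\Lam(w,\nu,n)=\ell-u_k,\qquad N^\Lam(1,\nu,n)=\ell-m .
$$
By the induction hypothesis (and $\ast$), the terms of the formula in Theorem
\ref{main} with $w(n)=k$ thus add up to $[\ell-u_k]_i\,q_i^{\ell-m-1}D_k$. Summing
over $k$ and comparing with \eqref{rec} finishes the proof.\qed
\medskip

The formula thus arises as the difference of the graded dimensions of two free
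modules. This explains how its terms can be negative while their sum is not. The
smallest case of cancellation is the following.

\begin{examp}
Let $\beta=2\alpha_i$ and $\pair{\Lam}{h_i}=1$. Then $B^\Lam=K[z]$, and both $M_1$ and
$M_0$ have the basis $1,\psi_1$ over $K[z]$. From $\pi=x_1\psi_1=\psi_1x_2-1$ we get
$$
\Phi(1)=-1+\psi_1z,\qquad \Phi(\psi_1)=-\psi_1 .
$$
So $\det\Phi=1$ and $\RR^\Lam(\beta)=0$. Accordingly, the terms $w=1$ and $w=s_1$ in
Theorem \ref{main} are $-q_i^{-2}$ and $q_i^{-2}$.
\end{examp}

\subsection{Projectivity of $\RR^\Lam(\beta)$ over the algebras on $n-1$ strands}

The rank count is unaffected by tensoring with a finite dimensional module. This
recovers \cite[Theorem 4.5]{KK} over a field.

\begin{cor}
Let $C:=\bigoplus_i\RR^\Lam(\beta-\alpha_i)$ act on $\RR^\Lam(\beta)$ from the right
through $\iota_0$. Then $\RR^\Lam(\beta)$ is a projective $C$-module.
\end{cor}

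\begin{proof}
Since $B^\Lam=C[z]$, Proposition \ref{exact} is a free resolution of
$\RR^\Lam(\beta)$ over $C$. Let $V$ be a finite dimensional left $C$-module. Then
$\Phi\otimes_CV$ is a $K[z]$-linear map between two free $K[z]$-modules of rank
$n\dim V$, and its cokernel $\RR^\Lam(\beta)\otimes_CV$ is finite dimensional. As
before, it is injective. Thus $\Tor_1^C(\RR^\Lam(\beta),V)=0$ for every such $V$, and
in particular for every cyclic $V$. So $\RR^\Lam(\beta)$ is flat over $C$. A finitely
generated flat module over a finite dimensional algebra is projective.
\end{proof}

\end{document}
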